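# Colour Rearrangement of Complete Dipole Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that redraws the colour ordering of a whole dipole chain, at fixed momenta, from the leading-colour MHV weights of all $n!$ orderings. If the parton directions have fractal dimension below one, we prove that accuracy $\varepsilon$ is reached in $O(n^{3+\delta}/\varepsilon^{1+\delta})$ operations for every $\delta>0$. No strong angular ordering is needed. A second algorithm is exact for arbitrary momenta, at expected cost $\exp O(\sqrt n\log^5 n)$. Swaps of neighbouring gluons, in contrast, can need arbitrarily many steps already for three gluons.

## 1 Introduction

Event generators pass from a hard collision to hadrons through a parton shower. In a dipole shower [1,2] the partons form colour chains, which control both further radiation and hadronisation. The order of the gluons along a chain is therefore part of the prediction.

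Bellm [3] proposed to correct this order at fixed momenta by swapping neighbouring gluons with a probability taken from a four-parton matrix element. He found large effects in LEP observables and left longer chains and formal proofs open. The PanScales showers have since used swaps to obtain the correct colour flow of a soft pair [4,5], and have been matched to four-parton matrix elements [6]. These corrections involve a fixed number of partons. Other methods modify the emission rates [7] or generate momenta for a given ordering [8], rather than recolouring a given event. Subleading colour [9] is not treated here.

The motivation of [3] is the maximally helicity violating (MHV) amplitude [10]. At leading colour it assigns to the chain $q-g_{\sigma_1}-\dots-g_{\sigma_n}-\bar q$ the probability

$$\pi(\sigma)\propto\frac{1}{s_{q\sigma_1}s_{\sigma_1\sigma_2}\cdots s_{\sigma_n\bar q}},\qquad s_{ij}=2p_i\cdot p_j. \tag{1}$$

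A complete rearrangement should draw $\sigma$ from Eq. (1). The standard recursion over subsets [11] does this in $O(n^22^n)$ operations, and subexponential algorithms for general Hamiltonian-cycle problems have very recently been announced [12]. Exact evaluation of the MHV colour sum encodes the permanent, even at leading colour [13,14]. Zhang [13] approximates the full-colour sum in polynomial time if successive branching angles fall by a factor of 512, and asks whether this condition can be relaxed.

We show that Eq. (1) can be sampled, and its normalisation estimated, at nearly cubic cost under a geometric condition that contains no small parameter. To our knowledge this is the first polynomial guarantee for the rearrangement of a complete chain. It also answers the leading-colour analogue of Zhang's question. All results are analytic.

## 2 Dipole chains

We first fix the notation and show why local swaps are not enough.

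**Weighting a Chain:** All partons are massless, with distinct directions. Put $\bar q$ along the negative $z$ axis and define $z_i=(p_i^x+ip_i^y)/p_i^+$ and $d_{ij}=|z_i-z_j|$. Then $s_{ij}=p_i^+p_j^+d_{ij}^2$ and $s_{i\bar q}=p_i^+p_{\bar q}^-$, so the light-cone momenta factor out of Eq. (1).

Label the quark by $0$, let $V=\{0,\dots,n\}$, and identify partons with their points $z_i$. A *chain* on $A\subseteq V$ is an ordering of $A$ that starts with the quark if $0\in A$. Its *links* are the consecutive pairs. Set

$$w(\eta)=\prod_{\text{links }(i,j)}d_{ij}^{-2},\qquad Z_A=\sum_\eta w(\eta),\qquad \pi_A=\frac{w}{Z_A}. \tag{2}$$

Eq. (1) is $\pi=\pi_V$. We write $\sigma|_A$ for the chain left after deleting the partons outside $A$.

Errors are measured in total variation, $\|P-\pi\|=\frac12\sum_\sigma|P(\sigma)-\pi(\sigma)|$. This bounds the resulting error on the probability of any later outcome, including hadronisation.

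**Swapping Neighbours:** With MHV weights, the rule of [3] accepts a swap $\sigma\to\sigma'$ with probability $w(\sigma')/(w(\sigma)+w(\sigma'))$. Take $(z_0,z_1,z_2,z_3)=(0,1,1+\theta,-1)$ with $\theta>0$. Since $w(123)=w(321)$ and $w(213)\le w(312)$, the orders $123$ and $213$ together have probability at most $1/2$. The only swaps leaving this pair have

$$\frac{w(132)}{w(123)}=\frac{\theta^2}{4},\qquad \frac{w(231)}{w(213)}=\frac{\theta^2}{(2+\theta)^2}.$$

After $T$ attempted swaps starting from $123$, we therefore have

$$\|P-\pi\|\ge\frac12-\frac{T\theta^2}{4}. \tag{3}$$

A collinear pair cannot pass a third gluon without being broken up, so no fixed number of sweeps works for all momenta. The four-parton weights of [3] have the same collinear pole, which at fixed energies changes only the constant.

**Counting Subjets:** An event is *$(K,D)$-sparse*, with $K\ge1$ and $D\ge0$, if for all $0<r\le R$ every subset of $V$ of diameter at most $R$ contains at most $K(R/r)^D$ points at mutual distances at least $r$. This is a bound on the Assouad dimension [15]. It is Lorentz invariant, because $d_{ij}^2\propto s_{ij}/(s_{i\bar q}s_{j\bar q})$. Some examples are:

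- Every event is $(9,2)$-sparse, by comparing areas, and trivially $(n+1,0)$-sparse.
- A coplanar event has its points on a line and is $(2,1)$-sparse.
- A self-similar cascade, with each jet made of two separated subjets smaller by a factor $x>2$, has $D=\ln2/\ln x<1$.
- An event with at most $\nu$ gluons in each unit of rapidity along the $q\bar q$ axis is $(4\nu,\frac12)$-sparse.

For the last example use $z_0=0$ and $|z|=e^{-y}$. A subset containing a point with $|z|>2R$ spans less than one unit of rapidity. Otherwise at most one of the separated points has $|z|<r/2$, and the rest span at most $\ln(4R/r)$ units. Finally, $1+\nu(1+\ln(4R/r))\le4\nu\sqrt{R/r}$.

Double-logarithmic QCD gives jets fractal dimensions of order $\sqrt{\alpha_s}$ [16]. This motivates the condition $D<1$, which we use as a hypothesis on the event.

## 3 Colour Rearrangement

Eq. (3) suggests moving whole subjets. We cluster the event and assemble the chain from the chains of its subjets, allowing every way of interleaving them.

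Start from single partons and repeatedly merge the two clusters $A,B$ with the smallest $\min_{i\in A,j\in B}d_{ij}$. This gives a binary tree with $n$ mergers. For chains $\alpha$ on $A$ and $\beta$ on $B$, define

$$W(\alpha,\beta)=\frac{1}{w(\alpha)w(\beta)}\sum_{\eta|_A=\alpha,\ \eta|_B=\beta}w(\eta), \tag{4}$$

where $\eta$ runs over chains on $H=A\cup B$.

This sum is cheap. Let $F_A(p,q)$ be the total weight of the interleavings of $\alpha_1\dots\alpha_p$ and $\beta_1\dots\beta_q$ that end in $\alpha_p$, and define $F_B$ likewise. Then

$$F_A(p,q)=\frac{F_A(p-1,q)}{d^2_{\alpha_{p-1}\alpha_p}}+\frac{F_B(p-1,q)}{d^2_{\beta_q\alpha_p}},$$

and symmetrically for $F_B$, with impossible terms omitted. The initial values are $F_A(1,0)=F_B(0,1)=1$, except that a start ahead of the quark has weight zero. Tracing the recursion backwards draws $\eta$ with probability proportional to $w(\eta)$. Both steps cost $O(|A||B|)$.

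The algorithm keeps a list of $N$ weighted chains for each cluster:

1. A single parton has the trivial chain, with weight one, and $\hat Z=1$.
2. At a merger $H=A\cup B$, repeat the following independently for $i=1,\dots,N$. Draw $\alpha$ and $\beta$ independently from the lists of $A$ and $B$, in proportion to their stored weights. Draw an interleaving $\eta_i$ in proportion to $w$, and store it with weight $W_i=W(\alpha,\beta)$.
3. Set $\hat Z_H=\hat Z_A\hat Z_B\,\frac1N\sum_iW_i$.
4. After the last merger, draw one chain from the list of $V$ in proportion to its stored weight. This is the new colour ordering.

Each pair of partons is joined exactly once, so $\sum|A||B|=n(n+1)/2$ and the cost is $O(Nn^2)$.

The scheme is an instance of divide-and-conquer sequential Monte Carlo [17], and resampling has been used for weighted showers in [18]. What is new is the choice of tree and merging step, and the proof that $N$ need only be almost linear in $n$.

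## 4 Comments

Several properties of the construction can be read off directly.

- The momenta and the event weight are unchanged. The $W_i$ are internal to the algorithm.
- For $N=1$ the output has probability $w(\sigma)/\prod_HW(\sigma|_A,\sigma|_B)$. In the limit of strong angular ordering at fixed $n$, each $W$ becomes independent of the chains. A single pass is then exact.
- Closed gluon chains are included. One gluon takes the place of $\bar q$, and both ends of the remaining chain are free. The proof of Theorem 1 covers this case.
- One may keep the shower's chain $\sigma$ by fixing one entry of every list to $\sigma|_H$, as in particle Gibbs sampling [19]. This variant leaves $\pi$ exactly invariant for every $N$ and every event. Indeed, after weighting the law of a full run by $\hat Z_V/Z_V$, the factors for the output and the entries it was built from multiply to $\pi(\sigma)N^{-n}$. The variant redraws the other entries, and then the final choice, from their conditional distributions under this law.
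- Our target is Eq. (1). The four-parton weights of [3] also contain non-MHV helicities. These can be restored by a final accept–reject step, for whose efficiency we have no bound.
- Like the rule of [3], Eq. (1) is a tree-level weight without Sudakov factors. We make no claim about logarithmic accuracy, which is the purpose of the swaps in [4,5].

## 5 Results

Costs count arithmetic operations, comparisons and random draws.

**Theorem 1.** *Let $D<1$ and $\delta>0$. There is a constant $C=C(K,D,\delta)$ such that, for every $(K,D)$-sparse event, every $0<\varepsilon<1$ and every $N\ge C(n/\varepsilon)^{1+\delta}$, the output distribution $P$ and the estimate $\hat Z_V$ of Sec. 3 satisfy*

$$\|P-\pi\|\le\varepsilon,\qquad \mathbb E\,|\hat Z_V/Z_V-1|\le3\sqrt\varepsilon .$$

*The cost is thus $O(n^{3+\delta}/\varepsilon^{1+\delta})$.*

No lower bound on angles or energies enters. Since every event is $(n+1,0)$-sparse, at fixed multiplicity one value of $N$ serves all momenta, in contrast to Eq. (3).

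**Theorem 2.** *For $(K,D)$-sparse events with $1\le D\le2$, Eq. (1) can be sampled exactly at expected cost $\exp O(n^{1-1/D}\log^5n)$. The cost is therefore $\exp O(\sqrt n\log^5n)$ for all events, and quasi-polynomial for coplanar ones.*

The proof of Theorem 1 has four steps. We bound sums over links by the number of times a chain visits each subjet. We show that these numbers are small under $\pi$. It follows that the surroundings only mildly distort the ordering inside a subjet. This in turn controls the resampling error.

In the first three steps $V$ is any $(K,D)$-sparse set with $D<1$, with or without the quark. The letter $C$ denotes constants that depend only on $K$, $D$ and the parameters $s,\Lambda,\gamma$ introduced below. "Dyadic" means an integer power of two.

### 5.1 Geometry

Put $L=(2K)^{1/(1-D)}$. For dyadic $\rho$, join all points at distance less than $\rho$ and call the connected components *cells of scale $\rho$*. Cells of different scales count as different cells. Mark a point $z_S$ in each cell $S$ and write $\rho_S$ for its scale.

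Let $k_S(\sigma)$ be the number of *runs* of $\sigma$ in $S$, that is, maximal consecutive stretches inside $S$. For a point $z$ and a length $g>0$ define

$$y_{z,g}(j,j')=\frac{g\,d_{jj'}}{(g+|z-z_j|)(g+|z-z_{j'}|)},\qquad u_{z,g}(z',g')=\frac{gg'}{(g+g'+|z-z'|)^2},$$

and abbreviate $u_{z,g}(S)=u_{z,g}(z_S,\rho_S)$. Note that $u$ is symmetric in its two pairs of arguments. A set is *isolated at scale $g$* if its diameter is at most $Lg$ and its distance from the rest of $V$ is at least $g$.

**Lemma 1.**

*(a) Each cell is isolated at its own scale. Each cluster other than $V$ is isolated at some scale.*

*(b) Let $s>D$. Let $(z_b,g_b)$, with $z_b\in V$, be a family in which, for each dyadic $\rho$, the members with $g_b\in[\rho,2\rho)$ are at least $\rho$ apart. Then $\sum_bu_{z,g}(z_b,g_b)^s\le C$. In particular, $\sum_Su_{z,g}(S)^s\le C$.*

*(c) For $s>0$ and $A\subseteq V$,*

$$\sum_{\text{links of }\sigma|_A}y_{z,g}^s\le C\sum_Su_{z,g}(S)^s\,k_S(\sigma).$$

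*If $A$ is isolated at scale $g$, only cells $S\subseteq A$ are needed.*

*Proof.* (a) Let a set be connected by steps of length at most $\rho$ and have diameter $\Delta\ge\rho$. The distance from one end of a diameter takes a value in each interval $[2l\rho,(2l+1)\rho]$ with $0\le2l\rho\le\Delta$. This gives at least $\Delta/2\rho$ points that are $\rho$ apart. Hence $\Delta/2\rho\le K(\Delta/\rho)^D$, so $\Delta\le L\rho$. This proves the claim for cells. Merging distances never decrease, so a cluster is connected by steps no longer than its distance from the rest, and the same bound applies.

(b) Group the members by $\rho$ and by the dyadic $R$ with $R\le g+g_b+|z-z_b|<2R$. A group has at most $K(4R/\rho)^D$ members, each with $u\le2g\rho/R^2$. The sum over $\rho<2R$ is at most $C(g/R)^s$, and the sum over $R>g/2$ converges.

(c) For a link $(j,j')$ let $j$ be the end nearer to $z$, and set $a=g+|z-z_j|$. The triangle inequality gives $y\le2g\min(d_{jj'},a)/a^2$. Choose the dyadic $\rho$ with $L\rho<\min(d_{jj'},a)\le2L\rho$, and let $S$ be the cell of that scale containing $j$. Then $j'\notin S$ and $g+\rho+|z-z_S|\le3a$, so $y\le36L\,u_{z,g}(S)$.

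Deleting partons cannot increase the number of runs. Hence at most $2k_S(\sigma)$ links of $\sigma|_A$ have exactly one end in $S$, which gives the inequality. If $A$ is isolated at scale $g$, then $\rho<g$ and so $S\subseteq A$. ∎

### 5.2 How often a chain visits a subjet

**Lemma 2.** *Let $t_S=t'_S+t''_S$ be summable, with $0\le t'_S\le(1-D)\ln2$, $t''_S\ge0$, and $\sum_{S\ni i}t''_S\le\Lambda$ for every parton $i$. Then*

$$\mathbb E_\pi\exp\Big(\sum_St_Sk_S\Big)\le\exp\Big(C\sum_St_S\Big).$$

*Proof.* Let $\mu\propto w\exp(\sum_St_Sk_S)$ be the tilted distribution, and set $\kappa^2=\sup_S\mathbb E_\mu k_S^2$, which is finite. It suffices to prove $\kappa\le C$. The same bound then holds for the tilts $xt_S$ with $0\le x\le1$, and the lemma follows by integrating $\frac{d}{dx}\ln\mathbb E_\pi e^{x\sum t_Sk_S}\le C\sum t_S$.

Fix a cell $S$ of scale $g$ and a dyadic $\xi\le1/L$. The cell splits into at most $b=K(L/\xi)^D$ subcells of scale $\xi g$. Either $k_S-1$ or $k_S$ links point out of $S$. Let $J$ count the pairs of such links that start in the same subcell. Cauchy–Schwarz gives $(k_S-1)^2\le2bJ+bk_S$, so

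$$k_S^2\le2bJ+(b+2)k_S. \tag{5}$$

Take such a pair, $i\to j$ followed later by $i'\to j'$, and reverse the part of the chain from $j$ to $i'$. This is the 2-opt move [20]. The new chain $\sigma'$ has the links $i\to i'$ and $j\to j'$ instead. The original chain and pair can be recovered from $\sigma'$ and these two links. Moreover,

$$\frac{w(\sigma)}{w(\sigma')}=\chi^2,\qquad \chi=\frac{d_{ii'}d_{jj'}}{d_{ij}d_{i'j'}} .$$

Next we bound the change in the tilt. For any cell $T$, $k_T$ equals $|T|$ minus the number of links inside $T$. Hence $k_T(\sigma)-k_T(\sigma')$ is positive only if $T\cap\{i,i',j,j'\}$ is $\{i,i'\}$ or $\{j,j'\}$, and it then equals one.

Let $\ell\le\ell'$ be the two lengths $d_{ij},d_{i'j'}$. We have $d_{ii'}\le g\le\ell$ and $d_{jj'}\le3\ell'$. Cells of the first kind have scales in $[d_{ii'}/L,\ell]$, and those of the second kind have scales in $[d_{jj'}/L,3\ell']$. There is at most one of each kind per scale, so there are at most $\log_2(12L^2/\chi)$ in total. With $s=1+D$,

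$$\frac{\mu(\sigma)}{\mu(\sigma')}\le\chi^2e^{2\Lambda}\Big(\frac{12L^2}{\chi}\Big)^{1-D}\le C\Big(\frac{d_{ii'}}g\Big)^sy_{z_S,g}(j,j')^s .$$

The last step uses $g+|z_S-z_j|\le(L+2)d_{ij}$ and its analogue for $j'$. Summing over chains and pairs gives $\mathbb E_\mu J\le C\,\mathbb E_\mu[I_1I_2]$, where

$$I_1=\sum_{\substack{\text{links in }S\\ d\le L\xi g}}(d/g)^s,\qquad I_2=\sum_{\text{all links}}y_{z_S,g}^s .$$

Lemma 1(b,c) and Minkowski's inequality give $\|I_2\|\le C\kappa$ in $L^2(\mu)$. A link in $I_1$ points out of a cell $T\subseteq S$ whose scale obeys $L\rho<d\le2L\rho$, and at most $k_T$ links do so. Therefore

$$\|I_1\|\le\kappa\sum_{\rho<\xi g}K(Lg/\rho)^D(2L\rho/g)^{1+D}\le C\xi\kappa .$$

Inserting both bounds in Eq. (5) and taking the supremum over $S$ yields

$$\kappa^2\le C\xi^{1-D}\kappa^2+(b+2)\kappa ,$$

with $C$ independent of $\xi$. Since $D<1$, we can fix $\xi$ with $C\xi^{1-D}\le\frac12$. Then $\kappa\le2(b+2)$. ∎

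### 5.3 Subjets and their surroundings

**Lemma 3.** *Let $H_1,\dots,H_m$ be disjoint isolated sets, let $Q=\prod_a\pi_{H_a}$, and let $0<\gamma<1$. Every event $\mathcal B$ that depends only on the chains $\sigma|_{H_a}$ satisfies*

$$\pi(\mathcal B)\le C^m\,Q(\mathcal B)^\gamma .$$

*Proof.* Consider first one set $H$, isolated at scale $g$. Choose a representative $r\in H$, which is the quark if $0\in H$. Let $\eta=\sigma|_H$, and let $\tau$ be $\sigma$ with $H\setminus\{r\}$ deleted. Write $X=\sum_{\text{links}}y_{z_r,g}^2$. We claim that, for $0<\omega\le1$,

$$(L+1)^{-4}\le\sum_{\sigma\mapsto(\tau,\eta)}\frac{w(\sigma)}{w(\tau)w(\eta)}\le4(L+1)^4\exp\Big(\omega X(\tau)+\frac{(L+2)^8}{\omega}X(\eta)\Big). \tag{6}$$

For the lower bound, replace $r$ in $\tau$ by the whole of $\eta$. At most two links change, each by a factor of at most $L+1$ in length.

A general $\sigma$ is obtained by cutting $\eta$ into runs. The run containing $r$ replaces $r$, which changes the weight by a factor of at most $(L+1)^4$. The other runs occupy distinct *slots*, meaning links of $\tau$ that do not touch $r$, or free ends of $\tau$. The sets of cuts and slots have equal size and determine $\sigma$. Their contributions to the weight ratio are:

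- a cut link $(i,i')$ gives $d_{ii'}^2\le(L+2)^4g^2y(i,i')^2$;
- a slot $(j,j')$ filled by a run from $i$ to $i'$ gives $d_{jj'}^2/(d_{ji}^2d_{i'j'}^2)\le(L+2)^4y(j,j')^2/g^2$;
- an end slot gives at most $1/g^2$.

Move a factor $(L+2)^4/(\omega g^2)$ from each slot to a cut. Summing freely over all sets of cuts and slots, and using $1+x\le e^x$, proves Eq. (6).

Now let $H_a$ have scale $g_a$ and representative $r_a$. Let $U_0$ be $V$ with each $H_a$ reduced to $r_a$, and set $U_a=U_{a-1}\cup H_a$. Define

$$Y(\sigma)=\sum_{a=1}^m\Big(\omega X_a(\sigma|_{U_{a-1}})+\frac{(L+2)^8}{\omega}X_a(\sigma|_{H_a})\Big).$$

The first $a-1$ terms depend only on $\sigma|_{U_{a-1}}$. We can therefore apply Eq. (6) to $H_m,\dots,H_1$ in turn, which gives

$$\sum_{\sigma:\ \sigma|_{H_a}=\eta_a\ \forall a}w(\sigma)e^{-Y(\sigma)}\le C^mZ_{U_0}\prod_aw(\eta_a),\qquad Z_V\ge C^{-m}Z_{U_0}\prod_aZ_{H_a}.$$

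Hence

$$\mathbb E_\pi[1_{\mathcal B}\,e^{-Y}]\le C^mQ(\mathcal B). \tag{7}$$

Put $\lambda=\gamma/(1-\gamma)$ and $u_a=u_{z_{r_a},g_a}$. By Lemma 1(c), $\lambda Y\le\sum_S(t'_S+t''_S)k_S$, where

$$t'_S=C_0\lambda\omega\sum_au_a(S)^2,\qquad t''_S=\frac{C_0\lambda}{\omega}\sum_{a:\,S\subseteq H_a}u_a(S)^2$$

and $C_0$ depends only on $K$ and $D$.

The family $(z_{r_a},g_a)$ satisfies the hypothesis of Lemma 1(b), so $\sum_au_a(S)^2\le C$. We can thus fix $\omega$, independently of $m$, so that $t'_S\le(1-D)\ln2$. Lemma 1(b) for the cells gives $\sum_Su_a(S)^2\le C$. As each parton lies in at most one $H_a$, it follows that $\sum_{S\ni i}t''_S\le C$ and $\sum_St_S\le Cm$.

Lemma 2 now gives $\mathbb E_\pi e^{\lambda Y}\le C^m$. Combining this with Eq. (7) in Hölder's inequality,

$$\pi(\mathcal B)\le\mathbb E_\pi[1_{\mathcal B}e^{-Y}]^\gamma\;\mathbb E_\pi[e^{\lambda Y}]^{1-\gamma},$$

completes the proof. ∎

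### 5.4 The resampling error

For a cluster $H$ and a family $\mathcal A$ of disjoint clusters contained in it, define

$$\phi_{H,\mathcal A}(\sigma)=\frac{\pi_H\big(\eta|_A=\sigma|_A\text{ for all }A\in\mathcal A\big)}{\prod_{A\in\mathcal A}\pi_A(\sigma|_A)} .$$

Given $M\ge1$, call $\sigma$ *regular* if $\phi_{H,\mathcal A}(\sigma)\le M^{|\mathcal A|}$ for all $H$ and $\mathcal A$. The next lemma adapts the second-moment method for particle filters [21] to our tree. Related bounds that discard rare large density ratios appear in [22].

**Lemma 4.** *If $x=4nM^3/N\le\frac12$, then $P(\sigma)\ge e^{-x}\pi(\sigma)$ for every regular $\sigma$.*

*Proof.* For $H=A\cup B$ define

$$f_H(\eta)=\frac{\hat Z_A\hat Z_B}{Nw(\eta)}\sum_iW_i\,1[\eta_i=\eta],$$

and put $f=1$ for single partons. Then $\sum_\eta w(\eta)f_H(\eta)=\hat Z_H$, and a draw from the list of $H$ returns $\eta$ with probability $w(\eta)f_H(\eta)/\hat Z_H$.

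Condition on everything below $H$. The entries of its list are then independent, and each equals $\eta$ with probability

$$\frac{f_A(\alpha)f_B(\beta)\,w(\eta)}{\hat Z_A\hat Z_B\,W(\alpha,\beta)},\qquad\alpha=\eta|_A,\quad\beta=\eta|_B .$$

So $f_H(\eta)$ has conditional mean $f_A(\alpha)f_B(\beta)$. The two subtrees are independent, and $\mathbb Ef_H=1$ follows by induction.

Fix a regular $\sigma$ and set

$$\Gamma_H(\eta)=\mathbb E[f_H(\sigma|_H)f_H(\eta)],\qquad a_H=\sum_\eta\pi_H(\eta)\Gamma_H(\eta)=\frac{\mathbb E[f_H(\sigma|_H)\hat Z_H]}{Z_H}.$$

Separate the terms with different and equal list indices, and use $\phi_{H,\{A,B\}}=WZ_AZ_B/Z_H$. This gives

$$\Gamma_H(\eta)=\Big(1-\frac1N\Big)\Gamma_A(\eta|_A)\Gamma_B(\eta|_B)+\frac{\phi_{H,\{A,B\}}(\sigma)\,a_Aa_B}{N}\,\frac{1[\eta=\sigma|_H]}{\pi_H(\sigma|_H)} . \tag{8}$$

We show by induction that $a_H\le e^x<2$. For single partons $a=1$. If the bound holds below $H$, iterating Eq. (8) gives

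$$\Gamma_H(\eta)\le\sum_{\mathcal A}\prod_{A\in\mathcal A}\frac{4M^2}{N}\,\frac{1[\eta|_A=\sigma|_A]}{\pi_A(\sigma|_A)} .$$

Here $\mathcal A$ runs over all families, including the empty one, of disjoint clusters in $H$ with at least two partons each. There are at most $n$ such clusters. Averaging over $\pi_H$ and using regularity,

$$a_H\le\sum_{\mathcal A}(4M^3/N)^{|\mathcal A|}\le(1+4M^3/N)^n\le e^x .$$

Finally, Cauchy–Schwarz and $\mathbb Ef_V=1$ give

$$P(\sigma)=w(\sigma)\,\mathbb E\big[f_V(\sigma)/\hat Z_V\big]\ge\frac{w(\sigma)}{\mathbb E[f_V(\sigma)\hat Z_V]}=\frac{\pi(\sigma)}{a_V}.\qquad∎$$

*Proof of Theorem 1.* Put $\lambda=6/\delta$ and $\gamma=\lambda/(1+\lambda)$. If $\mathcal A$ is empty or equals $\{H\}$, then $\phi_{H,\mathcal A}=1$. Otherwise let $m=|\mathcal A|$ and $\mathcal B=\{\phi_{H,\mathcal A}>M^m\}$. Lemma 3, applied to the sparse set $H$, gives

$$M^mQ(\mathcal B)\le\pi_H(\mathcal B)\le C^mQ(\mathcal B)^\gamma ,$$

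so $Q(\mathcal B)\le(C/M)^{m/(1-\gamma)}$. Applying it again to $V$ gives $\pi(\mathcal B)\le(C_1M^{-\lambda})^m$ with a constant $C_1\ge1$.

There are $n$ choices of $H$ and at most $(2n)^m$ choices of $\mathcal A$. With $M^\lambda=8C_1n^2/\varepsilon$,

$$\pi(\text{not regular})\le n\sum_{m\ge1}\Big(\frac{\varepsilon}{4n}\Big)^m\le\frac\varepsilon2 .$$

Since $M^3\le C(n/\varepsilon)^\delta$, the assumption on $N$ makes $x\le\varepsilon/2$. Lemma 4 then gives

$$\|P-\pi\|=\sum_\sigma\big(\pi(\sigma)-P(\sigma)\big)_+\le\frac\varepsilon2+x\le\varepsilon .$$

For the normalisation, let $\zeta=\sum_{\sigma\text{ regular}}\pi(\sigma)f_V(\sigma)$. Then $\zeta\le\hat Z_V/Z_V$, $\mathbb E\zeta\ge1-\varepsilon/2$ and $\mathbb E\hat Z_V=Z_V$. The bound on $a_V$ gives $\mathbb E\zeta^2\le e^x\le1+\varepsilon$, so $\operatorname{Var}\zeta\le2\varepsilon$. Therefore $\mathbb E|\hat Z_V/Z_V-1|\le\varepsilon+\sqrt{2\varepsilon}\le3\sqrt\varepsilon$. ∎

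### 5.5 Arbitrary momenta

For $D\ge1$ there need be no gaps between subjets, and we use a different method. It combines circle separators [23], multipole expansions [24] and the cancellation of bosonic against fermionic loops [25]. Low rank has been exploited for permanents and cycle sums in [26]. The exponent $1-1/D$ is known for finding shortest tours [27].

*Proof of Theorem 2.*

**Splitting.** Consider a subset with $\nu>32$ points. Find the smallest disc containing at least $\nu/32$ of them, and rescale it to the unit disc. The disc $|z|\le2$ is covered by 16 discs of radius below one, so it contains fewer than $\nu/2$ points. Split the subset along $|z|=R$, with $R$ uniform in $[1,2]$. Both parts have at most $31\nu/32$ points. Repeating this until at most 32 points remain gives a tree of depth $O(\log n)$.

**Expanding the weights.** At a given split and for each dyadic $h\le2$, fix a maximal set of *centres* that are at least $h/4$ apart among the points with $|z|\le2$. This choice is made independently of $R$. Assign an inner point $i$ with $h\le R-|z_i|<2h$ to a centre $c$ within $h/4$ of it. For every outer point $j$, the ratio $v=(z_i-c)/(z_j-c)$ then obeys $|v|\le1/3$. Replace $d_{ij}^{-2}$ by

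$$\tilde w_{ij}=\tilde w_{ji}=\Big|\sum_{l=0}^{p-1}\frac{(z_i-c)^l}{(z_j-c)^{l+1}}\Big|^2=\frac{|1-v^p|^2}{d_{ij}^2},\qquad p=\lceil\log_3 4n\rceil . \tag{9}$$

Inside the terminal subsets keep the exact weights. A chain has $n$ links, so its modified weight satisfies $\frac12\le\tilde w(\sigma)/w(\sigma)\le2$.

A centre is used only if $\big||c|-R\big|<3h$. The expected number of pairs $(h,c)$ in use is therefore at most

$$\sum_h6h\,\min\big(n+1,\;K(16/h)^D\big)=O(n^{1-1/D}\log n).$$

We redraw $R$ until the number is at most twice this bound, which takes at most two trials on average.

For each centre and each direction of the link, Eq. (9) is a sum of $p^2$ products of a function of $i$ and a function of $j$. Altogether $\tilde w_{ij}=\sum_me_m(i)e'_m(j)$, where each *mode* $m$ belongs to one subset of the tree and vanishes outside it. The subsets containing any one point carry at most $r=O(n^{1-1/D}\log^4n)$ modes in total.

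**Summing over chains.** Give each mode a commuting Gaussian pair $b_m,\bar b_m$ and an anticommuting pair $\vartheta_m,\bar\vartheta_m$. The only non-zero contractions are $\langle b_m\bar b_m\rangle=\langle\vartheta_m\bar\vartheta_m\rangle=1$. Set $x_i=\sum_me_m(i)b_m$ and $\bar x_j=\sum_me'_m(j)\bar b_m$, and define $\psi_i,\bar\psi_j$ in the same way from $\vartheta,\bar\vartheta$. Then $\langle x_i\bar x_j\rangle=\langle\psi_i\bar\psi_j\rangle=\tilde w_{ij}$.

The total modified weight of the paths from $j$ to $j'$ through all points of a set $I$ is

$$\Big\langle x_j\,\bar x_{j'}\prod_{i\in I}\big(\bar x_ix_i+\bar\psi_i\psi_i\big)\Big\rangle . \tag{10}$$

Indeed, each Wick contraction consists of one bosonic path and some closed loops. Each loop occurs once with bosons and once, with the opposite sign, with fermions. Only the terms without loops survive.

The factors in Eq. (10) commute. Multiply them in the order of the leaves of the tree, and contract the modes of a subset once its last point has been passed. At most $r$ modes are open at any time, so the intermediate polynomial has at most $(2n+4)^{2r}$ coefficients. Eq. (10) thus costs $\exp O(r\log n)$.

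**Sampling.** Build the chain from the quark onwards, choosing each next gluon in proportion to the total modified weight of all completions. This needs $O(n^3)$ evaluations of Eq. (10) and produces $\sigma$ with probability proportional to $\tilde w(\sigma)$. Accept it with probability $w(\sigma)/(2\tilde w(\sigma))$, which lies in $[\frac14,1]$. The accepted chain has distribution exactly $\pi$, after at most four trials on average. ∎

## 6 Conclusion

We have extended colour rearrangement from two neighbouring gluons to the complete chain. Neighbour swaps stall when a pair becomes collinear. Interleaving the chains of subjets avoids this and reproduces the leading-colour MHV distribution at nearly cubic cost for events of dimension below one. For arbitrary momenta, exact sampling is possible at cost $\exp O(\sqrt n\log^5n)$.

The constants in our bounds are large and have not been optimised, and Theorem 2 is of asymptotic interest only. The algorithm of Sec. 3 is simple to implement, but the list size needed in practice and its effect on data remain to be determined. A polynomial bound for $D\ge1$, and guarantees for non-MHV helicities and subleading colour, are open.

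## References

[1] G. Gustafson, U. Pettersson, Nucl. Phys. B306 (1988) 746.

[2] S. Plätzer, S. Gieseke, arXiv:0909.5593.

[3] J. Bellm, *Colour Rearrangement for Dipole Showers*, arXiv:1801.06113.

[4] S. Ferrario Ravasio et al., arXiv:2307.11142.

[5] M. van Beekveld et al., arXiv:2611.38143.

[6] M. van Beekveld et al., arXiv:2610.37749.

[7] W. Giele, D. Kosower, P. Skands, arXiv:1102.2126.

[8] R. Frederix, T. Vitos, arXiv:2409.12128.

[9] S. Plätzer, M. Sjödahl, J. Thorén, arXiv:1808.00332; K. Hamilton et al., arXiv:2011.10054.

[10] S. Parke, T. Taylor, Phys. Rev. Lett. 56 (1986) 2459; M. Mangano, Nucl. Phys. B309 (1988) 461.

[11] R. Bellman, J. ACM 9 (1962) 61; M. Held, R. Karp, J. SIAM 10 (1962) 196.

[12] *A Refutation of #ETH via Ring CSPs, and Its Algorithmic Consequences*, arXiv:2612.34699.

[13] Y. Zhang, *Color Sums, Helicity, and the Complexity of Gluon and Graviton Tree Amplitudes*, arXiv:2612.05160.

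[14] H. E. Thasci IV (ed. C. P. Herzog), Hexagon 2612.02357, as described in [13].

[15] G. David, S. Semmes, *Fractured Fractals and Broken Dreams*, Oxford (1997). Lemma 1(a) is the standard fact that sets of Assouad dimension below one are uniformly disconnected.

[16] G. Gustafson, A. Nilsson, Nucl. Phys. B355 (1991) 106; Yu. Dokshitzer, I. Dremin, Nucl. Phys. B402 (1993) 139.

[17] F. Lindsten et al., arXiv:1406.4993; J. Kuntz, F. Crucinio, A. Johansen, arXiv:2110.15782.

[18] J. Olsson, S. Plätzer, M. Sjödahl, arXiv:1912.02436.

[19] C. Andrieu, A. Doucet, R. Holenstein, J. R. Stat. Soc. B 72 (2010) 269.

[20] G. Croes, Oper. Res. 6 (1958) 791.

[21] C. Andrieu, A. Lee, M. Vihola, arXiv:1312.6432.

[22] N. Golowich et al., arXiv:2603.07887.

[23] G. Miller, S.-H. Teng, W. Thurston, S. Vavasis, J. ACM 44 (1997) 1; S. Har-Peled, arXiv:1105.0103.

[24] L. Greengard, V. Rokhlin, J. Comput. Phys. 73 (1987) 325.

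[25] A. McKane, Phys. Lett. A76 (1980) 22; G. Parisi, N. Sourlas, J. Physique Lett. 41 (1980) L403.

[26] A. Barvinok, Math. Oper. Res. 21 (1996) 65; M. F. Anwar, arXiv:2611.17812.

[27] A. Sidiropoulos, V. Sridhar, arXiv:1703.09324.
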